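\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
\textbf{\Large Superstring in Plane-wave Background with Linear Null\\[0.4cm]
Dilaton and General Ramond-Ramond Flux}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\centerline{\textbf{Abstract}}\vspace{0.5cm}

We study the free IIB superstring in plane waves with a linear null dilaton and a self-dual Ramond-Ramond 5-form of general time dependence. Chen, He and Zhang solved this model for two flux profiles. We determine all profiles for which the bosons and fermions are solved by hypergeometric functions of a common variable. Without assuming solvability, we then derive the law of string mode creation at large $p^+$. A string leaving the big bang in its ground state acquires of order $p^+\ln p^+$ excitations. Under a non-degeneracy condition it stays unexcited with probability $(4\pi T\alpha'p^+)^4e^{-W\alpha'p^+}(1+o(1))$, where $T,W>0$. For a non-degenerate flux pulse we find this probability up to exponentially small corrections. The supergravity equation reduces the rate $W$ of any pulse to a finite sum over bound states. Every nontrivial isotropic pulse with a linear dilaton has $0<W\le\pi\int R_{++}dx^+$, and the constant is sharp. In contrast, an infinite family of anisotropic pulses creates no string modes at any momentum.

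\end{titlepage}

\section{Introduction}

Few time-dependent backgrounds of string theory can be treated exactly. Much of what is known about strings near a cosmological singularity comes from isolated examples, such as the null orbifold \cite{LMS} and flat space with a linear null dilaton \cite{CSV}. From such examples it is hard to tell which conclusions are general.

Plane waves offer a family of backgrounds with free functions in which the light-cone gauge is available \cite{HS}. Their null Killing vector forbids the creation of particles \cite{Gibbons}, but the oscillators of a given string can be excited. Horowitz and Steif reduced this mode creation to a one-dimensional scattering problem \cite{HS}. The string has been solved in the maximally supersymmetric Ramond-Ramond (RR) wave \cite{MT} and in homogeneous plane waves \cite{PRT,BOPT}. A wave interpolating between flat space and the maximally supersymmetric wave was studied in \cite{Silva}, and propagation through scale-invariant singularities in \cite{CDE}.

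Two further lines of work are relevant. In high-energy collisions the string crosses a shock wave, and tidal excitation suppresses the elastic channel exponentially \cite{ACV,DDRV,eikonal}. In that approximation the wave has zero duration and the world-sheet fermions play no part. In field theory, reflectionless potentials are known to give time-dependent backgrounds that create no scalar particles \cite{LMW,LM}.

The backgrounds of this paper are
\begin{align}
&ds^2=-2dx^+dx^--\sum_{I=1}^8\lambda_I(x^+)\,x_I^2\,(dx^+)^2+dx^Idx^I,\nonumber\\
&\phi=\phi(x^+),\qquad (F_5)_{+1234}=(F_5)_{+5678}=2f(x^+).\label{BG}
\end{align}
They preserve sixteen supersymmetries, and the only field equation is \cite{CHZ}
\begin{equation}\label{Ein}
R_{++}=\sum_I\lambda_I=8\mu^2-2\phi'',\qquad \mu\equiv fe^{\phi}.
\end{equation}
We are mainly interested in a linear dilaton $\phi=-cx^+$ with an isotropic metric, so that $\lambda_I=\mu^2$.

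Chen, He and Zhang \cite{CHZ} solved this case for $f\propto e^{-\phi}$ and for constant $f$, and left general $f$ open. For constant $f$ and $c\alpha'p^+=1$ they found about $0.06$ created modes, and concluded that the effect is negligible. Marchioro and Nedel \cite{MN} later showed, for the same flux and momentum, that the state near the singularity is thermal.

Here we treat general $f$. Let $\bar N_T$ be the mean number of created modes and $\cP$ the probability that none is created. Our results are the following.
\begin{itemize}
\item We classify the profiles for which both sectors are hypergeometric in a common variable. One of them is the sum of the two fluxes of \cite{CHZ}, with arbitrary coefficients. For it we compute $\bar N_T$ and $\cP$ at every momentum.

\item For a general big bang profile, as $p^+\to\infty$,
\begin{equation}\label{intro1}
\bar N_T\simeq16\,T\alpha'p^+\ln p^+,\qquad
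\cP\simeq(4\pi T\alpha'p^+)^4\,e^{-W\alpha'p^+},
\end{equation}
with $T,W>0$. The constant $T$ is fixed by the geodesic equation alone. Thus no such profile keeps mode creation small at all momenta.

\item For a pulse with a linear dilaton, isotropic or not, up to an exponentially small relative error,
\begin{equation}\label{intro2}
\cP\simeq\frac{\prod_I(\pi v_I\alpha'p^+)}{\cos^8\!\left(\int\mu\,dx^+\right)}
\exp\Big[-2\pi\alpha'p^+\Big(\sum_{I,j}\kappa_{Ij}-8\sum_j\im\zeta_j\Big)\Big].
\end{equation}
The $v_I$ are the velocity kicks of geodesics. The $\kappa_{Ij}$ and $\zeta_j$ label the finitely many bound states of the bosonic and fermionic mode equations.

\item The exponent in (\ref{intro2}) is nonzero for every nontrivial isotropic pulse and obeys a sharp bound. On the other hand, an infinite family of anisotropic pulses has $\cP=1$ for all $p^+$.
\end{itemize}
The two asymptotic formulae for $\cP$ need a non-degeneracy condition, stated in section 5. The exponential decay itself does not. As in \cite{CHZ}, all statements concern the non-zero modes of the free string.

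Section 2 specifies the profiles and gives the classification. Sections 3 and 4 treat the bosons and the fermions, and section 5 combines them. Section 6 discusses what remains open. Appendix A lists the standard results we use, and Appendix B proves three propositions stated in the text.

\section{Some Properties of the Background}

We write $u=x^+$ and $L=\alpha'p^+$, and a prime on a function means $d/du$. We fix an arbitrary unit for $u$.

\subsection{Two classes of profiles}

All profiles are real and smooth. We say that a function decays exponentially if it and its first two derivatives are $O(e^{-\varepsilon|u|})$ for some $\varepsilon>0$.
\begin{enumerate}
\item A \emph{big bang profile} has $\phi=-cu$ with $c>0$ and $\lambda_I=\mu^2$. The function $\mu$ decays exponentially as $u\to+\infty$. After a shift of $u$ it satisfies $\mu\ge\mu_0>0$ for $u\le0$, and
\begin{equation}\label{hyp}
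\int_{-\infty}^0(1+|u|)\left(\frac{|\mu''|}{\mu^{3/2}}+\frac{\mu'^2}{\mu^{5/2}}\right)du<\infty .
\end{equation}
This class contains every flux with $f,f',f''$ bounded and with $f$ above a positive constant at early times. Indeed, the integrand is then $O(|u|e^{cu/2})$ as $u\to-\infty$.

\item A \emph{pulse} has $\mu$ and all $\lambda_I$ decaying exponentially at both ends. Here we allow unequal $\lambda_I$ and any dilaton obeying (\ref{Ein}). We put $\Delta\phi'=\phi'(+\infty)-\phi'(-\infty)$, which vanishes for a linear dilaton.
\end{enumerate}

The boost $x^\pm\to s^{\pm1}x^\pm$ sends $c\to c/s$ and $p^+\to sp^+$, so $cL$ is invariant. The choice $cL=1$ in \cite{CHZ,MN} therefore selects one momentum. We keep $L$ free.

\subsection{Light-cone equations}

In the gauge $u=L\tau$, $\Gamma^+\theta^A=0$, with $0\le\sigma\le2\pi$, the Green-Schwarz equations are \cite{MT,CHZ}
\begin{align}
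&(\partial_\tau^2-\partial_\sigma^2+L^2\lambda_I)\,x^I=0,\nonumber\\
&(\partial_\tau+\partial_\sigma)\theta^1+L\mu\,\Pi\theta^2=0,\qquad
(\partial_\tau-\partial_\sigma)\theta^2-L\mu\,\Pi\theta^1=0 .
\end{align}
Here $\Pi=\Gamma^{1234}$ squares to one, and each $\theta^A$ has eight real components. For the Fourier mode $e^{in\sigma}$ put $k=n/L$. Each component $X$ of $x_n$ and each component $\Psi$ of $(\theta^1_n,\Pi\theta^2_n)^T$ obeys
\begin{align}
X''+(k^2+\lambda_I)X&=0,\label{Bos}\\
i\Psi'&=(k\sigma_3+\mu\sigma_2)\Psi .\label{Fer}
\end{align}
Equation (\ref{Fer}) is the Zakharov-Shabat system \cite{ZS}. In terms of $\chi_\pm=(\Psi_1\mp i\Psi_2)/\sqrt2$ it reads
\begin{equation}\label{chi}
i\chi_\pm'=\pm\mu\chi_\pm+k\chi_\mp .
\end{equation}
When $\lambda_I=\mu^2$, both sectors are therefore described by
\begin{equation}\label{uni}
Y''+(k^2+\mu^2+i\epsilon\mu')\,Y=0,
\end{equation}
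with $\epsilon=0$ for $X$ and $\epsilon=\pm1$ for $\chi_\pm$.

\subsection{Hypergeometric profiles}

This subsection is local in $u$ and uses no asymptotic conditions. We call $\mu$ \emph{hypergeometric} if there are a nonconstant analytic function $z(u)$ and a nonzero polynomial $P$, both independent of $k$ and $\epsilon$, such that $w=\sqrt{z'}\,Y$ turns (\ref{uni}) into
\begin{equation}\label{normal}
w_{zz}+\frac{Q_{k,\epsilon}(z)}{P(z)^2}\,w=0,\qquad \deg P\le2,\quad\deg Q_{k,\epsilon}\le2,
\end{equation}
with $Q_{k,\epsilon}$ a polynomial. This is the normal form of the Gauss equation and its confluent limits. The variable and the coefficients may be complex.

\medskip\noindent\textbf{Proposition (1).}
\emph{A profile is hypergeometric if and only if, for some constants $A,B$ and some nonzero polynomial $P$ of degree at most two,}
\begin{equation}\label{types}
\text{(I)}\quad z'=P(z),\ \ \mu=A+Bz,\qquad\text{or}\qquad
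\text{(II)}\quad z'^2=P(z),\ \ \mu=\frac{A+Bz}{z'} .
\end{equation}
\emph{In these two cases}
\begin{align}
Q^{\rm I}&=k^2+(A+Bz)^2+i\epsilon BP+\tfrac14P_z^2-\tfrac12PP_{zz},\nonumber\\
Q^{\rm II}&=k^2P+(A+Bz)^2+i\epsilon\left[BP-\tfrac12(A+Bz)P_z\right]
+\tfrac3{16}P_z^2-\tfrac14PP_{zz}.\label{Qs}
\end{align}

With $t=\gamma(u-u_0)$, type I includes
\begin{equation}
\mu=A+B\,h(t),\qquad h=t,\ \ e^{-t},\ \ \tanh t,\ \ \coth t,\ \ \cot t,\ \ 1/t,
\end{equation}
and type II includes
\begin{equation}
\mu=\frac{A+B\sinh t}{\cosh t},\qquad\frac{A+B\cosh t}{\sinh t},\qquad
\frac{A+B\cos t}{\sin t},\qquad\frac At+Bt .
\end{equation}
In each case the flux is $f=\mu e^{cu}$. These functions are familiar from the factorization method \cite{IH}, and the change of variable (\ref{normal}) for a single equation is Natanzon's \cite{Nat}. The proposition says that solving both string sectors at once leaves no other member of Natanzon's class.

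If $P$ has two distinct zeros, an affine change of $z$ gives $Q/P^2=\hat Q/[z^2(1-z)^2]$. The solutions are then
\begin{equation}
w=z^{s_0}(1-z)^{s_1}\,{}_2F_1(s_0+s_1-s_\infty,\ s_0+s_1+s_\infty-1;\ 2s_0;\ z),
\end{equation}
where $s(1-s)$ equals $\hat Q(0)$, $\hat Q(1)$, $\frac12\hat Q_{zz}$ for $s=s_0,s_1,s_\infty$ respectively.

Our running example is the confluent case
\begin{equation}\label{ex}
f=f_0+m\,e^{cu},\qquad \mu=m+f_0e^{-cu},\qquad c,f_0>0,\quad m\in\mathbb R .
\end{equation}
It starts at the big bang and ends in the metric of the maximally supersymmetric wave with mass $m$. The two models of \cite{CHZ} are $m=0$ and $f_0=0$.

\section{Bosonic sector}

\subsection{Mode expansion and Bogoliubov coefficients}

Take a big bang profile, and put $\omega=\sqrt{k^2+\mu^2}$ and $\Theta=\int_0^u\omega\,du$. Define $a(u)$ and $b(u)$ by
\begin{equation}\label{abB}
X=\frac{ae^{-i\Theta}+be^{i\Theta}}{\sqrt{2\omega}},\qquad
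X'=-i\sqrt{\frac\omega2}\left(ae^{-i\Theta}-be^{i\Theta}\right).
\end{equation}
Then (\ref{Bos}) becomes
\begin{equation}\label{ab}
a'=\eta\,\rho\,e^{2i\Theta}\,b,\qquad b'=\rho\,e^{-2i\Theta}\,a,
\end{equation}
with $(\eta,\rho)=(+1,\ \mu\mu'/2\omega^2)$. The fermions will give the same system with $(\eta,\rho)=(-1,\ k\mu'/2\omega^2)$. The quantity $|a|^2-\eta|b|^2$ is conserved.

The instantaneous ground state corresponds to $b=0$. We want to impose this at the singularity, where the bosonic $\rho$ need not be integrable.

\medskip\noindent\textbf{Proposition (2).}
\emph{For a big bang profile and either choice of $(\eta,\rho)$, the system (\ref{ab}) has a unique solution with $(a,b)\to(1,0)$ as $u\to-\infty$. Its value at $u=0$ is $C^1$ in $k\in[0,\infty)$. For $k>0$ its limit at $u=+\infty$ exists and is $C^1$ in $k$. For $k\ge1$,}
\begin{equation}\label{UV}
\sup_u|b(u)|+|\partial_kb(+\infty)|\le V(k),
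\end{equation}
\emph{where $V$ is non-increasing and square integrable on $[1,\infty)$.}
\medskip

Let $X_k$ be this solution. The oscillator part of the string coordinate is
\begin{equation}
i\sqrt{\frac{\alpha'}L}\,\sum_{n\ge1}\left[X_{n/L}(u)
\left(\alpha^I_ne^{in\sigma}+\tilde\alpha^I_ne^{-in\sigma}\right)-{\rm h.c.}\right].
\end{equation}
The Hamiltonian at time $u$ is diagonal in the operators $A_n=a\alpha_n-b^*\tilde\alpha_n^\dagger$ and $\tilde A_n=a\tilde\alpha_n-b^*\alpha_n^\dagger$. For each $n$ and $I$, the state annihilated by $\alpha_n$ and $\tilde\alpha_n$ is
\begin{equation}
|a|^{-1}\exp\left(-\frac{b^*}{a^*}A_n^\dagger\tilde A_n^\dagger\right)|0,u\rangle .
\end{equation}
At late times it contains $N^B(k)=|b(+\infty)|^2$ pairs on average. It contains no pair with probability $1/(1+N^B)$.

For a pulse the same statements hold in each direction with $N^I=|b_I|^2$. Here $a_I(k)$ and $b_I(k)$ are the ordinary scattering coefficients of Appendix A.

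\subsection{Soft modes}

Large $p^+$ probes small $k$. For a big bang profile let $F_k$ be the solution of (\ref{Bos}) that behaves as $e^{-iku}$ at $u=+\infty$. It is analytic in $k$ near the real axis, and $F_0$ is real. The Wronskian $\Wr(F,X)=FX'-F'X$ is constant, and evaluating it at $u=+\infty$ gives
\begin{equation}
k\,N^B(k)=\tfrac12\,|\Wr(F_k,X_k)|^2 .
\end{equation}
Evaluating it at $u=0$ instead, we see from Proposition (2) that $kN^B$ is $C^1$ on $[0,\infty)$. Hence
\begin{equation}\label{softB}
N^B(k)=\frac Tk+O(1),\qquad T=\tfrac12\,|X_0'(+\infty)|^2 .
\end{equation}
The function $X_0$ is a complex solution of the geodesic equation $X''+\mu^2X=0$.

If $T$ vanished, $X_0$ would be a multiple of the real function $F_0$. This contradicts $\Wr(X_0,X_0^*)=i$, which follows from (\ref{abB}). So $T>0$ for every big bang profile.

\subsection{The solvable example}

For (\ref{ex}) put $z=(f_0/c)e^{-cu}$, $\hat m=m/c$ and $\nu=\sqrt{k^2+m^2}/c$. Equation (\ref{uni}) becomes
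\begin{equation}
(z\partial_z)^2Y+\left[\nu^2+(2\hat m-i\epsilon)z+z^2\right]Y=0 .
\end{equation}
The solution with positive frequency in the future is
\begin{equation}\label{Y}
Y_\epsilon=z^{i\nu}e^{iz}\,{}_1F_1\!\left(\tfrac{1-\epsilon}2+i\nu-i\hat m;\ 1+2i\nu;\ -2iz\right).
\end{equation}
By (\ref{Kummer}), its negative frequency part at the big bang is $C_\epsilon z^{-\frac{1+\epsilon}2-i\hat m}e^{-iz}$, where
\begin{equation}\label{C}
|C_\epsilon|^2=\frac{e^{-\pi(\nu+\hat m)}}{2^{1+\epsilon}}\,
\frac{|\Gamma(1+2i\nu)|^2}{|\Gamma(\frac{1-\epsilon}2+i\nu-i\hat m)|^2}.
\end{equation}
Its positive frequency part is $O(z^{-(1-\epsilon)/2})$.

The evolution matrix of (\ref{ab}) lies in $SU(1,1)$ or $SU(2)$. Forward and backward evolution therefore give the same $|b|$. Comparing $X=Y_0/\sqrt{2c\nu}$ with (\ref{abB}), we obtain
\begin{equation}\label{NBex}
N^B=\frac{|C_0|^2}{\nu}=\frac{e^{-2\pi\hat m}+e^{-2\pi\nu}}{2\sinh2\pi\nu}.
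\end{equation}

\section{Fermionic sector}

\subsection{Mode expansion and Bogoliubov coefficients}

For each $n\ge1$ and each of the eight spinor components, the one-particle Hamiltonian is $k\sigma_3+\mu\sigma_2$. Its eigenvalues are $\pm\omega$, and in the ground state the lower level is filled. When $\lambda_I=\mu^2$ the bosonic frequency is also $\omega$. So the symmetric spectrum and the vanishing oscillator zero-point energy found in \cite{CHZ} hold for every flux.

Put $\cos\vartheta=k/\omega$ and $\sin\vartheta=\mu/\omega$. We expand in the eigenvectors,
\begin{equation}
\Psi=ae^{-i\Theta}e_++be^{i\Theta}e_-,\qquad
e_+=\begin{pmatrix}\cos\frac\vartheta2\\ i\sin\frac\vartheta2\end{pmatrix},\quad
e_-=\begin{pmatrix}\sin\frac\vartheta2\\ -i\cos\frac\vartheta2\end{pmatrix}.
\end{equation}
Since $e_\pm'=\mp\frac12\vartheta'e_\mp$, we get (\ref{ab}) with $\eta=-1$ and $\rho=\vartheta'/2=k\mu'/2\omega^2$.

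For the solution of Proposition (2), a pair is created with probability $N^F(k)=|b(+\infty)|^2$. For a pulse, $N^F=|b_F|^2$ in the notation of Appendix A.

The system gives $|b'|\le\frac12|\vartheta'|\sqrt{1-|b|^2}$. If a big bang profile has monotone $\mu$, then $\int|\vartheta'|du\le\pi/2$, and so
\begin{equation}\label{mono}
N^F(k)\le\sin^2\frac\pi4=\frac12 .
\end{equation}

\subsection{Soft modes}

For a big bang profile the vector $\Phi=e^{iku\sigma_3}\Psi$ obeys
\begin{equation}
\Phi'=\mu\begin{pmatrix}0&-e^{2iku}\\ e^{-2iku}&0\end{pmatrix}\Phi .
\end{equation}
Because $\mu$ decays exponentially, the evolution from $u=0$ to $+\infty$ is analytic in $k$ near the real axis. For $k>0$ we have $\vartheta(+\infty)=0$ and hence $N^F=|\Phi_2(+\infty)|^2$. By Proposition (2), $N^F$ extends to a $C^1$ function on $[0,\infty)$.

At $k=0$ and $u\le0$ we have $\vartheta=\pi/2$ and $\rho=0$. The solution is then $\Phi=e^{-i\int_0^u\mu}\,(1,i)^T/\sqrt2$, and this expression holds for all $u$. Therefore
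\begin{equation}\label{softF}
N^F(k)=\tfrac12+O(k),
\end{equation}
whatever the profile.

\subsection{The solvable example}

For (\ref{ex}), the late-time limit of (\ref{chi}) fixes the normalized positive frequency solution to be $\chi_\pm=\sqrt{(\nu\pm\hat m)/2\nu}\;Y_{\pm1}$. At the big bang $\vartheta\to\pi/2$, so $|b|$ and $|\chi_-|$ have the same limit. From (\ref{C}),
\begin{equation}\label{NFex}
N^F=\frac{\nu-\hat m}{2\nu}\,|C_{-1}|^2=\frac{e^{-2\pi\hat m}-e^{-2\pi\nu}}{2\sinh2\pi\nu}.
\end{equation}

\section{Quantum string mode creation}

Let the oscillators start in their ground state at $u=-\infty$. The zero modes decouple, and we sum over their final states. Different pairs of oscillators evolve independently. With $N^I=N^B$ in the isotropic case, we have
\begin{equation}\label{NP}
\bar N_T=2\sum_{n\ge1}\Big(\sum_IN^I+8N^F\Big)_{k=n/L},\qquad
-\ln\cP=\sum_{n\ge1}G(n/L),
\end{equation}
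where
\begin{equation}\label{G}
G(k)=\sum_I\ln(1+N^I)-8\ln(1-N^F)\ \ge0 .
\end{equation}
We define the rate
\begin{equation}\label{W}
W=\int_0^\infty G(k)\,dk .
\end{equation}
The function $G$ is continuous from $(0,\infty)$ to $[0,\infty]$, and $-L^{-1}\ln\cP=\int_0^\infty G(\lceil Lk\rceil/L)\,dk$. Fatou's lemma gives, for every big bang profile and every pulse,
\begin{equation}\label{Fatou}
\liminf_{L\to\infty}\left(-L^{-1}\ln\cP\right)\ge W .
\end{equation}

We call a background \emph{non-degenerate} if $N^F(k)<1$ for all $k\ge0$. For a pulse we also require that the velocity kicks $v_I$ in (\ref{zero}) are nonzero. Some such condition is needed for an asymptotic formula, since $N^F(k)=1$ at some $k>0$ makes $\cP$ vanish whenever $kL$ is an integer. By (\ref{mono}), every big bang profile with monotone $\mu$ is non-degenerate.

In both non-degenerate cases we will find $e^{G}\simeq(k_*/k)^{2d}$ as $k\to0$, for some $k_*,d>0$. Put $g=G-d\ln(1+k_*^2/k^2)$, so that $g(0)=0$. We use
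\begin{equation}
\prod_{n\ge1}\Big(1+\frac{k_*^2L^2}{n^2}\Big)=\frac{\sinh\pi k_*L}{\pi k_*L},\qquad
\int_0^\infty\ln\Big(1+\frac{k_*^2}{k^2}\Big)dk=\pi k_* .
\end{equation}
These turn (\ref{NP}) into the exact relation
\begin{equation}\label{master}
\cP=\left(\frac{2\pi k_*L}{1-e^{-2\pi k_*L}}\right)^{d}e^{-WL-\mathcal R},\qquad
\mathcal R=\sum_{n\ge1}g(n/L)-L\int_0^\infty g\,dk .
\end{equation}

\subsection{Big bang profiles}

By (\ref{UV}), $\bar N_T$ is finite for every $p^+$. The ground state at the singularity is thus a vector in the oscillator Fock space of the flat future. In particular, the unitary inequivalence reported in \cite{MN} cannot come from the non-zero modes at fixed $p^+$.

For $n\le L$ we use (\ref{softB}) and (\ref{softF}). The terms with $n>L$ sum to $O(L)$ by (\ref{UV}). Hence
\begin{equation}\label{Nlaw}
\bar N_T=16\,TL\ln L+O(L).
\end{equation}
Since $G$ diverges at $k=0$, we also have $W>0$. By (\ref{Fatou}), $\cP$ decays at least exponentially for every big bang profile.

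Now assume non-degeneracy. The soft limits give $e^G\simeq(2T/k)^8$, so $d=4$ and $k_*=2T$. The function
\begin{equation}
g=8\ln(k+kN^B)-8\ln(1-N^F)-4\ln(k^2+4T^2)
\end{equation}
is $C^1$ on $[0,\infty)$. At large $k$ both $g$ and $\partial_kg$ are $O(V^2+k^{-2})$, so both are integrable. The Euler-Maclaurin formula gives
\begin{equation}
\mathcal R=\int_0^\infty\left(Lk-\lfloor Lk\rfloor-\tfrac12\right)\partial_kg\,dk .
\end{equation}
The first factor is bounded and periodic with zero mean, so $\mathcal R\to0$ by the Riemann-Lebesgue lemma. We conclude that
\begin{equation}\label{Plaw}
\boxed{\ \cP=(4\pi T\alpha'p^+)^4\,e^{-W\alpha'p^+}\,\big(1+o(1)\big).\ }
\end{equation}

For the example (\ref{ex}) no limit is needed. Writing $\nu_n=\sqrt{(n/cL)^2+\hat m^2}$, we find from (\ref{NBex}) and (\ref{NFex})
\begin{equation}\label{exact}
\bar N_T=16\,e^{-2\pi\hat m}\sum_{n\ge1}\frac1{\sinh2\pi\nu_n},\qquad
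\cP=\prod_{n\ge1}\tanh^8\pi(\nu_n+\hat m).
\end{equation}
At $m=0$ and $cL=1$ the first sum is about $0.06$, as in \cite{CHZ}. At $m=0$ the occupation numbers are thermal, as in \cite{MN}, with $T=c/2\pi$. The rate is then $W=8\int_0^\infty\ln\coth(\pi k/c)\,dk=\pi c$. So for constant flux $\cP\simeq16(cL)^4e^{-\pi cL}$ at large $cL$.

\subsection{Pulses}

For a pulse the rate can be evaluated by the contour argument of Zakharov and Faddeev \cite{ZF}. We apply it to the ratio
\begin{equation}
\cD(k)=a_F(k)^{-8}\prod_Ia_I(k),
\end{equation}
which satisfies $e^{G}=|\cD(k)|^2=\cD(k)\cD(-k)$ for real $k$. By (\ref{large}), its leading term at large $k$ is governed by the field equation (\ref{Ein}):
\begin{equation}\label{cancel}
\ln\cD=\frac1{2ik}\int\Big(\sum_I\lambda_I-8\mu^2\Big)du+O(k^{-2})
=\frac{i\Delta\phi'}k+O(k^{-2}).
\end{equation}

In the upper half plane, let $i\kappa_{Ij}$ be the zeros of $a_I$ and $\zeta_j$ the zeros of $a_F$, counted with multiplicity. The function
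\begin{equation}
\tilde\cD=\cD\,\prod_{I,j}\frac{k+i\kappa_{Ij}}{k-i\kappa_{Ij}}\,
\prod_j\left(\frac{k-\zeta_j}{k-\zeta_j^*}\right)^8
\end{equation}
has no zeros or poles there, and $|\tilde\cD|=|\cD|$ on the real axis. At infinity,
\begin{equation}
\ln\tilde\cD=\frac ik\Big(\Delta\phi'+2\sum\kappa_{Ij}-16\sum\im\zeta_j\Big)+O(k^{-2}).
\end{equation}
We integrate $\ln\tilde\cD$ around a large upper half disc. The finitely many real zeros and poles give only logarithmic singularities, so small indentations around them contribute nothing in the limit. The real part of the integral along the axis tends to $\int_{-\infty}^\infty\ln|\cD|\,dk=W$. Cauchy's theorem gives, for every pulse,
\begin{equation}\label{sum}
\boxed{\ W=2\pi\sum_{I,j}\kappa_{Ij}-16\pi\sum_j\im\zeta_j+\pi\Delta\phi' .\ }
\end{equation}
Each sector separately contributes a local integral of the profile. For a linear dilaton these integrals cancel, and only the bound states remain.

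Next assume non-degeneracy. From (\ref{zero}) we read off $d=8$ and $k_*^8=\prod_I(v_I/2)/\cos^8(\int\mu\,du)$. The function
\begin{equation}
e^{g}=\cD(k)\cD(-k)\,(1+k_*^2/k^2)^{-8}
\end{equation}
is even, analytic and nonzero in a strip around the real axis. It equals $1+O(k^{-2})$ there. Hence the Fourier transform $\hat g(t)=\int g\,e^{-ikt}dk$ is exponentially small at large $|t|$. Since $g(0)=0$, Poisson summation gives $\mathcal R=L\sum_{j\ge1}\hat g(2\pi jL)$. So for some $\delta>0$,
\begin{equation}\label{Ppulse}
\boxed{\ \cP=\frac{\prod_I(\pi v_I\alpha'p^+)}{\cos^8\left(\int\mu\,du\right)}\;
e^{-W\alpha'p^+}\left(1+O(e^{-\delta\alpha'p^+})\right).\ }
\end{equation}
There are no corrections in powers of $1/p^+$.

As a check, consider the vacuum shock wave $\lambda_I=q_I\delta(u)$ with $\sum q_I=0$, $q_I\neq0$ and $\mu=0$. It has $a_I=1+q_I/2ik$ and $v_I=|q_I|$, and one bound state $\kappa=q_I/2$ for each positive $q_I$. The product in (\ref{NP}) is
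\begin{equation}
\cP=\prod_I\frac{\pi q_IL/2}{\sinh(\pi q_IL/2)},
\end{equation}
which is the known form of tidal absorption \cite{ACV,eikonal}. It agrees with (\ref{sum}) and (\ref{Ppulse}). Those two formulae extend it to waves of any duration, with RR flux.

Finally, take an isotropic pulse with a linear dilaton. Combining (\ref{sum}) with the inequality (\ref{HLT}) gives
\begin{equation}\label{bound}
W\le8\pi\int\mu^2du=\pi\int R_{++}\,dx^+ .
\end{equation}
To see that the constant is sharp, take $\mu=A\gamma\sech\gamma u$ with $0<A<\frac12$. Define $\ell>0$ by $\ell(\ell+1)=A^2$. By (\ref{PT}) and (\ref{RZ}), each boson has the single bound state $\kappa=\ell\gamma$ and the fermions have none. Thus $W=16\pi\gamma\ell$, while the right side of (\ref{bound}) is $16\pi\gamma\ell(\ell+1)$. Their ratio tends to one as $A\to0$.

\subsection{Transparent backgrounds}

Call a background \emph{transparent} if $\cP=1$ for every $p^+$, which is equivalent to $W=0$. We have seen that no big bang profile is transparent. For a pulse, either sector alone can be made reflectionless, as in \cite{LMW,LM}. The field equation, however, ties the two sectors together.

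\medskip\noindent\textbf{Proposition (3).}
\emph{A transparent pulse with a linear dilaton and an isotropic metric has $f=0$.}
\medskip

Together with (\ref{Fatou}) and section 5.1, this settles the isotropic linear dilaton model in both classes. For every nonzero flux, $\cP$ decays at least exponentially in $p^+$.

Neither hypothesis can be dropped. First keep the dilaton linear, and for an integer $J\ge1$ take
\begin{align}
&\phi=-cu,\qquad f=J\gamma\,e^{cu}\sech\gamma u,\nonumber\\
&\lambda_{1,\dots,4}=J(J+1)\gamma^2\sech^2\gamma u,\qquad
\lambda_{5,\dots,8}=J(J-1)\gamma^2\sech^2\gamma u .\label{transp}
\end{align}
This solves (\ref{Ein}) because $4J(J+1)+4J(J-1)=8J^2$. It has the $SO(4)\times SO(4)$ symmetry of the flux. By (\ref{PT}) and (\ref{RZ}), all $N^I$ and $N^F$ vanish. Each oscillator acquires only a phase, however strong and short the pulse is. For $c=0$ the string coupling is constant and can be taken small.

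The flux is essential here. If $\mu=0$ and the dilaton is linear, $W=0$ in (\ref{sum}) excludes bound states. A reflectionless potential without bound states vanishes by (\ref{KM}).

Second, keep the metric isotropic and take
\begin{equation}
\mu=\gamma\sech\gamma u,\qquad\lambda_I=\frac{\gamma^2}2\sech^2\frac{\gamma u}2,\qquad
\phi=-cu+4\ln\frac{\cosh\gamma u}{\cosh^2(\gamma u/2)} .
\end{equation}
This also solves (\ref{Ein}), and it is transparent by (\ref{PT}) and (\ref{RZ}). Its dilaton differs from a linear one by a bounded function.

\section{Concluding remarks}

We have extended the model of \cite{CHZ} from two flux profiles to general ones. The hypergeometric profiles are those in (\ref{types}). The laws (\ref{Nlaw}), (\ref{Plaw}), (\ref{sum}) and (\ref{Ppulse}) do not rely on solvability. They show that the small mode creation found in \cite{CHZ} is due to the momentum chosen there. Among the backgrounds we considered, a linear dilaton allows mode creation to vanish at all momenta only if the wave is trivial, or is anisotropic and carries RR flux.

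Several questions remain. Proposition (1) assumes one variable for both sectors, and says nothing about other kinds of solvability. For a general big bang profile we know $W$ only as the integral (\ref{W}). We do not know whether every transparent pulse with a linear dilaton has a $\sech$ profile for $\mu$.

The main physical limitation is that the string is free. For $c>0$ the coupling grows at early times. The initial state should then come from a nonperturbative description such as that of \cite{CSV}, and it need not be the ground state used here. Pulses with $c=0$ do not have this problem.

\appendix
\section{Notation and standard results}

For a pulse and real $k\ne0$, the scattering coefficients are defined by the following behavior at $u=-\infty$ (left) and $u=+\infty$ (right):
\begin{align}
X:&\quad e^{-iku}\ \longrightarrow\ a_Ie^{-iku}+b_Ie^{iku},&&|a_I|^2-|b_I|^2=1,\nonumber\\
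\Psi:&\quad (e^{-iku},0)\ \longrightarrow\ (a_Fe^{-iku},\,b_Fe^{iku}),&&|a_F|^2+|b_F|^2=1 .
\end{align}
The profiles are real, so $k\to-k$ acts on these coefficients as complex conjugation.

\paragraph{Analyticity.} The following facts come from iterating the Volterra equations for these solutions \cite{DT,AKNS}. For some $\varepsilon>0$, the functions $ka_I$ and $a_F$ are analytic in $\im k>-\varepsilon$. Uniformly in that region,
\begin{equation}\label{large}
a_I=1+\frac1{2ik}\int\lambda_I\,du+O(k^{-2}),\qquad
a_F=1+\frac1{2ik}\int\mu^2du+O(k^{-2}).
\end{equation}
They therefore have finitely many zeros with $\im k\ge0$. The zeros with $\im k>0$ are the values of $k$ at which (\ref{Bos}) or (\ref{Fer}) has a normalizable solution. For $a_I$ they are simple and lie at $i\kappa_{Ij}$, where the $-\kappa_{Ij}^2$ are the negative eigenvalues of $-\partial_u^2-\lambda_I$.

Let $\Psi^\pm$ be the solutions of (\ref{Fer}) that behave as $(e^{-iku},0)$ at $u=\pm\infty$. Then $e^{iku}\Psi^-$ is analytic in the closed upper half $k$-plane, and $e^{iku}\Psi^+$ in the closed lower one. Both tend to $(1,0)$ as $k\to\infty$ in their half planes.

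\paragraph{Zero frequency.} Let $\xi_I$ be the geodesic with $\xi_I''+\lambda_I\xi_I=0$ and $\xi_I\to1$ as $u\to-\infty$. Writing $2ika_I$ as a Wronskian, and solving (\ref{Fer}) at $k=0$, gives
\begin{equation}\label{zero}
\lim_{k\to0}|2ka_I|=v_I\equiv|\xi_I'(+\infty)|,\qquad a_F(0)=\cos\int\mu\,du .
\end{equation}

\paragraph{Bound states.} Hundertmark, Lieb and Thomas \cite{HLT} proved that
\begin{equation}\label{HLT}
\sum_j\kappa_{Ij}\le\frac12\int\max(\lambda_I,0)\,du .
\end{equation}

\paragraph{Reflectionless potentials.} If $b_I\equiv0$, then \cite{KM,DT}
\begin{equation}\label{KM}
\lambda_I=2(\ln Z)'',\qquad
Z=\det\left(\delta_{ij}+\frac{c_ic_j\,e^{-(\kappa_i+\kappa_j)u}}{\kappa_i+\kappa_j}\right),\qquad c_i>0,
\end{equation}
where the indices run over the bound states. For real $k\ne0$, every solution of (\ref{Bos}) is then an entire function of $u$ divided by $Z$.

\paragraph{Hyperbolic secant profiles.} For $\ell,A\ge0$ and $\gamma>0$ one has \cite{LL,RZ,SY}
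\begin{align}
\lambda_I=\ell(\ell+1)\gamma^2\sech^2\gamma u:&\quad
N^I=\frac{\sin^2\pi\ell}{\sinh^2(\pi k/\gamma)},\quad\kappa_{Ij}=(\ell-j)\gamma,\label{PT}\\
\mu=A\gamma\sech\gamma u:&\quad
N^F=\frac{\sin^2\pi A}{\cosh^2(\pi k/\gamma)},\quad\zeta_j=i(A-\tfrac12-j)\gamma .\label{RZ}
\end{align}
Here $j=0,1,\dots$ runs as long as $\kappa_{Ij}>0$ or $\im\zeta_j>0$ respectively.

\paragraph{Kummer's function.} As $z\to+\infty$ \cite{DLMF}, up to a factor $1+O(1/z)$ in each term,
\begin{equation}\label{Kummer}
{}_1F_1(p;q;-2iz)\simeq\frac{\Gamma(q)}{\Gamma(p)}\,e^{-2iz}(-2iz)^{p-q}
+\frac{\Gamma(q)}{\Gamma(q-p)}\,(2iz)^{-p}.
\end{equation}
We also use $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ and $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$.

\section{Proof of three propositions}

\subsection{Proof of (1)}

Equations (\ref{uni}) and (\ref{normal}) are equivalent precisely when
\begin{equation}\label{Liou}
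k^2+\mu^2+i\epsilon\mu'=z'^2\,\frac{Q_{k,\epsilon}}{P^2}+\frac12\{z,u\},
\end{equation}
where $\{z,u\}$ is the Schwarzian derivative. If $z'^2=H(z)$, then $\{z,u\}=\frac12H_{zz}-\frac38H_z^2/H$. Substituting (\ref{types}) gives (\ref{Qs}), which proves sufficiency.

For necessity, note that constant $\mu$ is of type I, so assume $\mu$ is nonconstant. Put $Q=Q_{0,0}$, $R=Q_{1,0}-Q$ and $iS=Q_{0,1}-Q$. Taking differences in (\ref{Liou}) gives
\begin{equation}\label{three}
z'^2=H\equiv\frac{P^2}R,\qquad\mu'=\frac SR,\qquad
\mu^2=\Lambda\equiv\frac QR+\frac{H_{zz}}4-\frac{3H_z^2}{16H}.
\end{equation}
These relations keep their form under M\"obius transformations of $z$, if $P$ transforms as a binary cubic and $Q,R,S$ as binary quadratics. On the Riemann sphere $P$ then has three zeros and $R$ has two, counted with multiplicity.

We claim that every zero of $R$ is a zero of $P$. Suppose not, and move the offending zero, of order $j$, to $z=0$. Then $H\simeq Cz^{-j}$ and $\Lambda\simeq\frac1{16}Cj(j+4)z^{-j-2}$ with $C\ne0$. Squaring $(\mu^2)'=2\mu\mu'$ gives an identity of rational functions,
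\begin{equation}
H\Lambda_z^2=4\Lambda\,S^2/R^2 .
\end{equation}
The left side has a pole of order $3j+6$. The right side has a pole of order at most $3j+2$. This contradiction proves the claim, and two cases remain.

If $R$ has a double zero, move it to infinity. Then $R$ is constant and $\deg P\le2$, so $z'=P$ after rescaling $P$. The Schwarzian is constant, so $\Lambda$ is a polynomial of degree at most two. Also $\mu=z'\Lambda_z/2\mu'$ is rational in $z$. A rational function whose square is a polynomial of degree at most two is a polynomial of degree at most one. This is type I.

If $R$ has two distinct zeros, then $P$ is $R$ times a linear form. Move the zero of that form to infinity. Then $P\propto R$, and $z'^2=P$ after rescaling. Now $\mu z'=z'^2\Lambda_z/2\mu'$ is rational in $z$. By (\ref{three}) its square $P\Lambda$ is a polynomial of degree at most two. Hence $\mu z'=A+Bz$, which is type II.

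\subsection{Proof of (2)}

We use one step of the usual adiabatic iteration. We work either in the region $u\le0$, $k\ge0$, or in the region $u\in\mathbb R$, $k\ge k_0$ with $k_0>0$ fixed. In each region $\omega$ is bounded away from zero, and $C$ denotes constants independent of $u$ and $k$.

By (\ref{hyp}), the derivative of $\mu'/\mu^2$ is integrable at $-\infty$, so $\mu'/\mu^2$ has a limit there. The limit is zero, because $\mu'/\mu^2=-(1/\mu)'$ and $1/\mu$ is bounded. Thus $\mu'/\omega^2$ is bounded in each region and tends to zero at its infinite ends in $u$.

Write (\ref{ab}) as $y'=Ky$ with $y=(a,b)^T$. Define
\begin{equation}
r=\frac{\rho}{2\omega},\qquad
U=\begin{pmatrix}0&-i\eta e^{2i\Theta}\\ ie^{-2i\Theta}&0\end{pmatrix},\qquad M=rU .
\end{equation}
Then $M'=K+r'U$. The substitution $y=e^M\tilde y$ gives $\tilde y'=E\tilde y$, where
\begin{equation}
E=e^{-M}Ke^M-\int_0^1e^{-tM}M'e^{tM}dt
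=\int_0^1e^{-tM}\left(t[K,M]-r'U\right)e^{tM}dt .
\end{equation}
The second form follows by integrating by parts in $t$.

Put $\cE=|\mu''|/\omega^2+\mu'^2/\omega^3$. For both choices of $\rho$, direct differentiation gives
\begin{equation}
|\rho|+|\partial_k\rho|\le\frac{C|\mu'|}\omega,\qquad
|r|+|\partial_kr|\le\frac{C|\mu'|}{\omega^2},\qquad
|r'|+|\partial_kr'|\le C\cE .
\end{equation}
We also have $|\partial_k\Theta|\le|u|$. Therefore
\begin{equation}
\|E\|+\|\partial_kE\|\le C(1+|u|)\,\cE .
\end{equation}
The right side is non-increasing in $k$. It is integrable in $u$ over the region, by (\ref{hyp}) and the decay at $+\infty$.

It follows that the Dyson series for $\tilde y$, started at $u=-\infty$, converges uniformly together with its $k$-derivative. Since $M\to0$ at the infinite ends, $y$ and $\tilde y$ have the same limits there. This proves existence, uniqueness and the $C^1$ statements.

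For $k\ge1$ put $V_0(k)=\int_{\mathbb R}(1+|u|)\,\cE\,du$, which is non-increasing. The Dyson series gives
\begin{equation}
\|\tilde y(u)-\tilde y(-\infty)\|+\|\partial_k\tilde y(u)\|\le CV_0(k).
\end{equation}
In addition $|r|\le\int|r'|du\le CV_0$. This proves (\ref{UV}) with $V=CV_0$.

It remains to show that $V_0$ is square integrable. The part of $V_0$ from $u>0$ is $O(k^{-2})$. For $u\le0$, the norms of $\omega^{-2}$ and $\omega^{-3}$ in $L^2((0,\infty),dk)$ are constant multiples of $\mu^{-3/2}$ and $\mu^{-5/2}$. By Minkowski's integral inequality, the $L^2$ norm of this part is bounded by a multiple of the integral in (\ref{hyp}).

\subsection{Proof of (3)}

The idea that reflectionless equations have trivial monodromy in the complex plane is familiar from \cite{DG}. We show that the bosonic and fermionic monodromy conditions are incompatible. Suppose that $\lambda=\mu^2\not\equiv0$ and that $b_I=b_F=0$ for all real $k\ne0$.

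\paragraph{The bosons.} By (\ref{KM}), $\lambda=2(\ln Z)''$ with $Z$ entire and of exponential type. If $Z$ had no zeros, Hadamard's theorem would make $\ln Z$ linear, and $\lambda$ would vanish. So $Z$ has a complex zero $u_*$ of some order $j\ge1$, and $\lambda\simeq-2j/(u-u_*)^2$ near it.

The solutions of (\ref{Bos}) are meromorphic, so the indicial equation $s(s-1)=2j$ has integer roots. Hence
\begin{equation}\label{pole}
\lambda\simeq-\frac{\ell(\ell+1)}{(u-u_*)^2}\qquad\text{for an integer }\ell\ge1 .
\end{equation}

\paragraph{The fermions.} Since $b_F=0$, we have $\Psi^-=a_F\Psi^+$ and $|a_F|=1$ for real $k$. So $e^{iku}\Psi^+$ continues to the upper half $k$-plane as $e^{iku}\Psi^-/a_F$. Its only possible poles are the zeros $\zeta_1,\dots,\zeta_N$ of $a_F$. By Liouville's theorem,
\begin{equation}
p(u,k)=e^{iku}\,\Psi^+(u,k)\prod_{i=1}^N(k-\zeta_i)
\end{equation}
is a polynomial in $k$ with leading term $k^N(1,0)^T$. The vector $e^{-iku}p$ solves (\ref{Fer}).

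\paragraph{The monodromy.} Start from a real interval on which $\mu\ne0$. Continue $\mu$, which is a branch of $\sqrt\lambda$, to a punctured neighborhood of $u_*$ along a path avoiding the zeros and poles of $\lambda$. By (\ref{pole}), $\mu$ is single valued there and has a simple pole. Its residue is $\pm i\varkappa$, where $\varkappa=\sqrt{\ell(\ell+1)}$.

The system $\Psi'=-i(k\sigma_3+\mu\sigma_2)\Psi$ thus has a simple pole with residue $\pm\varkappa\sigma_2$. Its monodromy around $u_*$ has eigenvalues $e^{\pm2\pi i\varkappa}$ for every $k$.

Continue $p$ along the same path, and let $\tilde p$ be the result of one further circuit of $u_*$. The identity $\partial_k^Np=N!\,(1,0)^T$ survives analytic continuation. So $p$ and $\tilde p$ are polynomials in $k$ with the same leading term.

The system is traceless, so $e^{-2iku}\det(p,\tilde p)$ is independent of $u$. If this determinant were not identically zero, comparing two points $u_1\ne u_2$ would make $e^{2ik(u_1-u_2)}$ a rational function of $k$. Hence it vanishes.

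For large $k$ the solution $e^{-iku}p$ is therefore an eigenvector of the monodromy. Its eigenvalue is $\tilde p_1/p_1$, which tends to $1$ as $k\to\infty$. This eigenvalue can only take the values $e^{\pm2\pi i\varkappa}$, so $\varkappa$ is an integer. But $\ell<\sqrt{\ell(\ell+1)}<\ell+1$. The contradiction shows that $\mu\equiv0$, and hence $f=0$.

\end{document}
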